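\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Exceptional sequences and their orthogonal complements]{Exceptional sequences of line bundles on fake quadrics are determined by their orthogonal complements}
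\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orthogonal complement of any exceptional sequence of line bundles on any fake quadric determines both the surface and the sequence, up to the evident operations, and we describe all DG equivalences between such complements. For the surfaces isogenous to a higher product with $p_g=q=0$ and $G=(\ZZ/2)^3$ or $(\ZZ/2)^4$, we find all exceptional sequences of line bundles of maximal length and classify the resulting quasiphantom categories.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Bondal and Orlov \cite{BO}, a smooth projective variety with ample canonical bundle can be recovered from its derived category. When the derived category contains an exceptional sequence, one may ask how much of this information stays in the orthogonal complement.

The question is sharpest for sequences of maximal length on surfaces of general type with $p_g=q=0$. In the known examples the complement is a quasiphantom category: its Hochschild homology is zero and its Grothendieck group is finite. Many examples lie on surfaces $(C\times D)/G$ isogenous to a higher product, where the maximal length is $4$. Galkin and Shinder \cite{GS} found all such sequences of line bundles on the Beauville surface, and Lee \cite{Le1} constructed sequences for $G=(\ZZ/3)^2$. The main theorem of \cite{Le2}, which is our starting point, says that for $G=(\ZZ/2)^3$ and $G=(\ZZ/2)^4$ there are exceptional sequences of four line bundles, with quasiphantom complements. Five more families were treated in \cite{LS} and \cite{KKL}.

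Less is known about the complements themselves. Alexeev and Orlov \cite{AO} observed that the moduli of a Burniat surface are contained in the complement together with the functor gluing it to the exceptional sequence. Kuznetsov \cite{Ku2} showed in several cases that the surface and the complement have the same formal deformations. His method of computing Hochschild cohomology is applied to our two families in \cite{Le2}, and is used in \cite{MXY} to distinguish phantoms on rational surfaces. These results do not give a criterion for two complements to be equivalent.

In this paper we give such a criterion for all fake quadrics, that is, all minimal surfaces of general type with $p_g=q=0$ and $K^2=8$. Two operations on an exceptional sequence preserve its complement up to equivalence. A \emph{rotation} replaces $(E_1,\dots,E_n)$ by $(E_2,\dots,E_n,E_1\otimes\omega^{-1})$, or conversely; the complements are then identified by a mutation. A \emph{transposition} exchanges two adjacent members which are orthogonal in both directions; the complement does not change.

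\begin{thm}\label{main}
Let $\EE$ and $\EE'$ be nonempty exceptional sequences of line bundles on fake quadrics $S$ and $S'$, with orthogonal complements $\A$ and $\A'$. \\
(1) The triangulated categories $\A$ and $\A'$ are equivalent if and only if there are an isomorphism $f:S\to S'$ and a line bundle $L$ on $S$ such that $\EE'$ is obtained from $f_*(\EE\otimes L)$ by rotations and transpositions. \\
(2) Every DG equivalence $\A\to\A'$ is a composition of a shift, a functor $f_*(-\otimes L)$, and the equivalences attached to rotations and transpositions. \\
(3) The shift and the Serre functor generate a subgroup $\ZZ^2$ of finite index in the group of DG autoequivalences of $\A$.
\end{thm}

Nothing is assumed about the length of the sequences, the $\Ext$ groups between their members, or the universal cover of the surfaces. For the surfaces of \cite{Le2} we also determine all sequences of maximal length, so the existence theorem of \cite{Le2} becomes a classification. Numerical classes are written in coordinates with $K=(2,2)$ and $(u,v)^2=2uv$.

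\begin{thm}\label{second}
Let $S=(C\times D)/G$ be isogenous to a higher product, of unmixed type, with $p_g=q=0$ and $G=(\ZZ/2)^3$ or $(\ZZ/2)^4$. \\
(1) Up to twists, rotations and the exchange of the two coordinates, the exceptional sequences of four line bundles on $S$ are exactly the sequences
$$\cO,\quad \cO(-A_1),\quad \cO(-A_1-A_2),\quad \cO(-A_1-A_2-A_3)$$
such that $A_1\equiv A_3\equiv(1,0)$, $A_2\equiv(c,1)$ for an integer $c\ge0$, and the six sums of consecutive $A_i$ belong to the list in Proposition \ref{list3} or \ref{list4}. For every $c\ge0$ their number is finite and nonzero. \\
(2) Their complements are quasiphantom categories. The equivalence classes of these categories correspond bijectively to the sequences taken modulo automorphisms of $S$, twists, rotations and transpositions. In particular the category determines $S$ and $c$.
\end{thm}

The plan of the proof of Theorem \ref{main} is borrowed from the work of Li, Nuer, Stellari and Zhao on Enriques surfaces \cite{LNSZ}: one recognizes inside $\A$ the objects along which the sequence is glued, and then extends an equivalence to the whole derived category. In their case these objects are spherical. In ours they are singled out by the vanishing of $\Hom^{\le2}(F,T^mF)$ for $m\gg0$, where $T$ is the inverse Serre functor shifted by $2$. The geometric input is that iterated universal extensions along the helix of $\EE$ always stop, which we deduce from Bogomolov's inequality.

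Our method is limited in two respects. We do not prove Theorem \ref{main} for sequences of arbitrary exceptional objects, and we do not decide whether the quasiphantom categories decompose further.

\begin{notations}
The ground field is $\CC$ and all functors are $\CC$-linear. We write $\Hom^k(F,F')=\Hom(F,F'[k])$. For a complex or a graded vector space $V$, the notation $V\le r$ (or $V\ge r$) means that its cohomology lies in degrees $\le r$ (or $\ge r$). For $0\ne F\in D^b(S)$, $\tp(F)$ is the largest $k$ with $\cH^k(F)\neq0$, $F^\vee$ is the derived dual, and $F|_x$ is the derived fibre at $x$. A line bundle is \emph{acyclic} if all its cohomology vanishes. We often write line bundles additively. Orthogonal complements are right orthogonals.
\end{notations}

\section{Fake quadrics}

This section contains the geometric facts that we need. Let $S$ be a fake quadric. Surfaces isogenous to a higher product with $p_g=q=0$ are examples \cite{BCG}.

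By Miyaoka \cite{Mi}, a smooth rational curve of self-intersection $-k$ on a minimal surface of general type satisfies $(k+1)^2/3k\le c_2-K^2/3$. On $S$ the right side is $4/3$, while $k\ge2$. Hence $S$ contains no smooth rational curve, and $K$ is ample.

The lattice $\Num(S)$ is unimodular of signature $(1,1)$. We choose real coordinates on it in which $(u,v)\cdot(u',v')=uv'+u'v$ and $K=(2,2)$. They are unique up to exchanging $u$ and $v$, and Riemann--Roch reads
$$\chi(u,v)=(u-1)(v-1).$$
The positive cone is the set of classes $N$ with $N^2>0$ and $KN>0$.

We use two forms of Bogomolov's theorem \cite[Theorems 3.4.1 and 7.3.3]{HL}. A slope semistable bundle of rank $r$ has $c_1^2-2r\,\mathrm{ch}_2\ge0$. A bundle $V$ of rank two with $c_1^2>4c_2$ is an extension
$$0\to\cO(c_1-\Gamma)\to V\to\mathcal I_\xi(\Gamma)\to0$$
with $\xi$ a finite subscheme and $c_1-2\Gamma$ in the positive cone. The proof of (2) below begins as in Reider's method \cite{Re}.

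\begin{lem}\label{van}
Let $N$ be an acyclic line bundle on $S$ and let $l\ge0$. \\
(1) $H^0(-N-lK)=0$. \\
(2) If $N^2\ge0$ and $N^2+l>0$, then $H^1(-N-lK)=0$.
\end{lem}
\begin{proof}
(1) Suppose that $-N-lK$ is effective. If $l\ge1$, then $(l+1)K$ is effective, hence so is $K-N$, contradicting $H^2(N)=0$. If $l=0$, a divisor $\Gamma\in|-N|$ is nonzero and has $H^1(\cO_\Gamma)=H^2(N)=0$. Its components are then smooth rational curves, which is impossible.

(2) We have $KN=N^2+2>0$, so $N_1=N+lK$ lies in the positive cone. Suppose that $0\to\cO\to V\to\cO(N_1)\to0$ does not split, and apply Bogomolov's theorem to $V$. The class $N_1-\Gamma$ lies in the positive cone. So the map $\cO(N_1-\Gamma)\to\cO(N_1)$ is nonzero, and it is not an isomorphism. Thus $\Gamma$ is effective and nonzero. From $c_2(V)=0$ we get $(N_1-\Gamma)\Gamma\le0$, and then $\Gamma^2<0$ by the Hodge index theorem.

Put $M=N-\Gamma$. Then $M\Gamma\le0$ and $N\Gamma<0$. Hence $MN=N^2-N\Gamma>0$ and $M^2=MN-M\Gamma>0$, so $M$ lies in the positive cone. Moreover
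$$\chi(M)=\chi(N)-M\Gamma+\tfrac12(K\Gamma-\Gamma^2)>0,$$
so $M^2\ge KM$. The index theorem gives $(KM)^2\ge K^2M^2\ge K^2\cdot KM$, that is, $K(K-M)\le0$. Since $M\Gamma\le0$ we have $M\ne K$, so $K-M$ is not effective. Therefore $M$ is effective, and so is $N$, a contradiction.
\end{proof}

\section{Helices}

In this section we fix an exceptional sequence $\EE=(E_1,\dots,E_n)$ of line bundles on $S$, so that $\Hom^*(E_b,E_a)=0$ for $a<b$. We have $n\le4$. The \emph{helix} of $\EE$ is the sequence $(E_a)_{a\in\ZZ}$ defined by $E_{a+n}=E_a\otimes\omega^{-1}$. By Serre duality any $n$ consecutive members form an exceptional sequence. The \emph{steps} are $A_a=E_a-E_{a+1}$, and $A_1+\dots+A_n=K$. Lemma \ref{van}(1) gives
\begin{equation}\label{homfree}
\Hom(E_a,E_b)=0\quad\text{for all }a<b.
\end{equation}

\begin{lem}\label{shape}
Up to rotations and the exchange of coordinates, the classes of the steps are
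\begin{align*}
&(1,0),\ (p,1),\ (1-p,1)&&\text{if }n=3,\\
&(1,0),\ (c,1),\ (1,0),\ (-c,1),\ \text{ with }c\ge0,\ 2c\in\ZZ,&&\text{if }n=4.
\end{align*}
\end{lem}
\begin{proof}
Each step has a coordinate equal to $1$; choose one. If $n=3$ we may assume that two steps have $v=1$. The third has $v=0$, hence $u=1$.

Let $n=4$. The formula $\chi(A+A')=\chi(A)+\chi(A')+AA'-1$ gives $A_aA_{a+1}=1$ and $A_aA_{a+2}=0$. Suppose that the chosen coordinates differ in both pairs of opposite steps. Then the steps are $(1,s),(1,s'),(t,1),(t',1)$ in cyclic order. Their sum gives $s+s'=0$, while the product of the first two gives $s+s'=1$. So we may assume that $A_2$ and $A_4$ have $v=1$, and then they are $(c,1)$ and $(-c,1)$. The classes $(u,v)$ of $A_1$ and $A_3$ satisfy $u\pm cv=1$. If $c\neq0$ both are $(1,0)$. If $c=0$ they are $(1,v)$ and $(1,-v)$, and we exchange the coordinates and rotate. Finally $2c=A_2^2$, and two rotations change the sign of $c$.
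\end{proof}

We call $c$ the \emph{index} of $\EE$. The largest value of $|u-v|$ on the classes $E_a-E_b$ is $c+1$. So the index is preserved by isomorphisms, twists, rotations and transpositions.

\begin{defi}
Let $U_a$, $i\le a<j$, be finite dimensional graded vector spaces. An object $Y$ is \emph{built from} the $U_a\otimes E_a$ if there is a chain $0=Y_j\to Y_{j-1}\to\dots\to Y_i=Y$ in which $Y_{a+1}\to Y_a$ has cone $U_a\otimes E_a$.
\end{defi}

Every object of $\langle E_i,\dots,E_{i+n-1}\rangle$ is of this form.

\begin{lem}\label{built}
If $Y$ is built from the $U_a\otimes E_a$, then $\cH^k(Y)$ has a filtration with factors $U_a^k\otimes E_a$. In particular it is locally free.
\end{lem}
\begin{proof}
By descending induction and \eqref{homfree}, the connecting maps $U_a^k\otimes E_a\to\cH^{k+1}(Y_{a+1})$ vanish.
\end{proof}

Let $L_a$ be the left mutation, given by the triangle $\Hom^*(E_a,F)\otimes E_a\to F\to L_aF$. For $a\le b$ put
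$$I_{a,b}=L_aL_{a+1}\cdots L_{b-1}E_b,$$
so that $I_{b,b}=E_b$. This object is built from the $B_{i,b}\otimes E_i$, $a\le i\le b$, where $B_{b,b}=\CC$ and $B_{i,b}=\Hom^*(E_i,I_{i+1,b})[1]$ for $i<b$. By \eqref{homfree} and descending induction, $B_{a,b}\ge0$ and $I_{a,b}\ge0$. Using Lemma \ref{built} we also get
\begin{equation}\label{Bzero}
B^0_{a,b}=\Ext^1(E_a,\cH^0(I_{a+1,b}))\quad\text{for }a<b.
\end{equation}
Thus the sheaves $\cH^0(I_{a,b})$ arise from $E_b$ by iterated universal extensions. The next proposition says that this process stops.

\begin{prop}\label{stop}
$B^0_{a,b}=0$ for $b-a\gg0$.
\end{prop}
\begin{proof}
Suppose first that $n\le3$, or that $n=4$ and the index is positive. Rotate so that $A_n$ is a step of largest degree with respect to $K$. By Lemma \ref{shape}, and trivially if $n\le2$, we then have $K(E_a-E_b)\le5$ for $1\le a<b\le n$. So $N=K-(E_a-E_b)$ is acyclic with $N^2=KN-2>0$. Lemma \ref{van}(2) and Kodaira vanishing give
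$$\Ext^1(E_b,E_{a+ln})=0\quad\text{for }1\le a\le b\le n,\ l\ge1.$$
In other words, if $i<j$ and $\Ext^1(E_i,E_j)\ne0$, then the residue of $j$ in $\{1,\dots,n\}$ is larger than that of $i$. Also $j-i$ is bounded, by Serre duality and Serre vanishing. If $B^0_{a,b}\neq0$, then by \eqref{Bzero} there is a chain of such pairs leading from $a$ to $b$. It has at most $n-1$ links, so $b-a$ is bounded.

Now suppose that $n=4$ and the index is $0$. The steps are alternately $(1,0)$ and $(0,1)$. They span $\Num(S)$, so the degree $\deg=\frac12K\cdot c_1$ takes integer values. Lemma \ref{van}(2) and Kodaira vanishing give $\Ext^1(E_i,E_j)=0$ for $j-i\ge2$. By \eqref{Bzero} it is therefore enough to prove $\Ext^1(E_{b-2},W)=0$ for $W=\cH^0(I_{b-1,b})$.

Twist so that $E_{b-1}=\cO$. Then $W$ is an extension of $\cO^{\oplus d}$ by $E_b$, and $H^0(W)=0$. Consider an extension $0\to W\to V\to E_{b-2}\to0$. We have $\deg V=0$, $c_1(V)^2=-2$ and $\mathrm{ch}_2(V)=0$. By Bogomolov's inequality $V$ has a saturated subsheaf $V'$ of degree at least $1$. It has a filtration with factors
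$$V_1\subset E_b,\qquad V_2\subset\cO^{\oplus d},\qquad V_3\subset E_{b-2}.$$
Since $\deg E_b=-1$ and $\deg E_{b-2}=1$, we must have $V_1=0$, $\deg V_2=0$ and $\deg V_3=1$. The sheaf $V_2\cong V'\cap W$ is reflexive, hence locally free. A locally free subsheaf of degree $0$ of a trivial bundle is trivial, so $H^0(W)=0$ forces $V_2=0$. Then $V'$ is a line bundle of degree $1$ which injects into $E_{b-2}$. This injection is an isomorphism, and the extension splits.
\end{proof}

\section{Gluing objects}

In this section we introduce the objects along which $\EE$ is attached to its complement. Put $\B=\langle E_1,\dots,E_n\rangle$ and
$$\A_a=\langle E_a,\dots,E_{a+n-1}\rangle^\perp={}^\perp\langle E_{a-n},\dots,E_{a-1}\rangle,\qquad\A=\A_1.$$
The mutation $L_a$ is an equivalence $\A_{a+1}\to\A_a$. So an object $F=F_1$ of $\A$ determines objects $F_a\in\A_a$ for all $a\in\ZZ$, with triangles
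\begin{equation}\label{chain}
F_{a+1}\to F_a\to U_a\otimes E_a,\qquad U_a=U_a(F)=\Hom^*(F_a,E_a)^*.
\end{equation}
For $i\le j$ let $Y_{i,j}$ be the cone of $F_j\to F_i$. It is built from the $U_a\otimes E_a$, $i\le a<j$.

Let $T$ be the inverse of the Serre functor of $\A$, composed with $[2]$. By Serre duality $TF=L_1\cdots L_n(F\otimes\omega^{-1})$, so
\begin{equation}\label{serre}
(TF)_a=F_{a-n}\otimes\omega^{-1}.
\end{equation}

\begin{defi}
For $b\in\ZZ$, let $Z_b\in\A$ be the object with $(Z_b)_a=I_{a,b}$ for $a\le b-n$.
\end{defi}

By \eqref{serre} we have $TZ_b=Z_{b+n}$.

\begin{lem}\label{Z}
(1) For $F\in\A$ and $a\le b$ there are isomorphisms, natural in $F$,
$$\Hom^*(F,Z_b)\cong\Hom^*(F_a,I_{a,b})\cong U_b(F)^*.$$
(2) For $a<b$ we have $\Hom^k(Z_a,Z_b)\cong B^{k-2}_{a-n,b}$. This vanishes for $k\le1$, and also for $k=2$ if $b-a\gg0$.
\end{lem}
\begin{proof}
(1) For $a<b$ we have $\Hom^*(E_a,I_{a,b})=0=\Hom^*(F_{a+1},E_a)$. Hence
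$$\Hom^*(F_a,I_{a,b})\cong\Hom^*(F_{a+1},I_{a,b})\cong\Hom^*(F_{a+1},I_{a+1,b}).$$
So the middle term in (1) is independent of $a$. Take $a=b-n$ and $a=b$.

(2) By Serre duality in $\A$ and (1),
$$\Hom^k(Z_a,Z_b)\cong\Hom^{2-k}(Z_b,Z_{a-n})^*\cong U_{a-n}(Z_b)^{k-2}=B_{a-n,b}^{k-2}.$$
The last assertion is Proposition \ref{stop}.
\end{proof}

Put $Z=Z_1\oplus\dots\oplus Z_n$ and $I=I_{1,1}\oplus\dots\oplus I_{1,n}$. The summands of $I$ generate $\B$. By Lemma \ref{Z}(1) there are morphisms $Z_b\to I_{1,b}$ whose sum $\epsilon:Z\to I$ induces isomorphisms $\Hom^*(F,Z)\cong\Hom^*(F,I)$ for all $F\in\A$.

\begin{lem}\label{trunc}
We have $\Hom^k(I,I)=0$ for $k>0$, and $\epsilon^*:\Hom^k(I,I)\to\Hom^k(Z,I)$ is bijective for $k\le0$. For $1\le a\le b\le n$ and $k\le0$ we have $\Hom^k(Z_b,Z_a)\cong(B_{a,b}^{-k})^*$.
\end{lem}
\begin{proof}
For $1\le i,a\le n$ the space $\Hom^*(E_i,I_{1,a})$ is $\CC$ in degree $0$ if $i=a$, and zero otherwise. Hence $\Hom^*(I_{1,b},I_{1,a})$ is $B_{a,b}^*$ for $a\le b$ and zero for $a>b$. This proves the first assertion.

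The cone $J$ of $\epsilon$ lies in $\A^\perp=\langle E_{1-n},\dots,E_0\rangle$. Let $s=\tp(J)$. By Lemma \ref{built}, $\Hom^{-s}(J,E_{i-n})\ne0$ for some $1\le i\le n$. This space is dual to $\Hom^{2+s}(E_i,J)=\Hom^{2+s}(E_i,I)$, so $s=-2$. As $I\ge0$, we get $\Hom^k(J,I)=0$ for $k\le1$. This proves the second assertion, and the third follows.
\end{proof}

In particular $\End(Z_b)=\CC$. The $Z_b$ are pairwise nonisomorphic by Lemma \ref{Z}(2). None is a nontrivial shift of another, since the lowest cohomology of $I_{a,b}$ is in degree $0$.

\section{A characterization of the gluing objects}

In this section we recognize the $Z_b$ using only the triangulated structure of $\A$. For fixed $Y\in D^b(S)$ and $b\gg0$, Serre duality and Serre vanishing give
\begin{equation}\label{sv}
\Hom^k(Y,E_b)\ne0\iff\cH^{2-k}(Y)\ne0.
\end{equation}
The same holds with $\omega^{-b}$ in place of $E_b$.

\begin{lem}\label{stable}
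Let $0\neq F\in\A$ and $r=\limsup_{j\to+\infty}\tp(F_j)$. Then $r<+\infty$. If $r>-\infty$, the following hold for all $j\gg0$. \\
(1) $\tp(F_j)=r$ and $U_j\le r-2$. \\
(2) $\Hom^*(F_j,E_b)\ge2-r$ for all $b\ge j$. \\
(3) $\cH^{r-1}(F_j)$ has positive rank.
\end{lem}
\begin{proof}
For $b\ge1$ we have $U_b^*=\Hom^*(F,I_{1,b})$ and $I_{1,b}\ge0$, so $U_b\le\tp(F)$. By \eqref{chain}, $F_b\le\tp(F)+1$. Thus $r<+\infty$.

We will use the following remark. If $U_a\le s$ for all $a\ge j$, then for $b\ge j$ the map
\begin{equation}\label{inj}
\Hom^k(F_j,E_b)\to\Hom^k(F_b,E_b)=(U_b^{-k})^*\quad\text{is injective for }k\le-s.
\end{equation}
Indeed $\Hom^*(Y_{j,b},E_b)\ge1-s$ by \eqref{homfree}.

Assume that $r$ is finite, and choose $j_0$ with $F_j\le r$ for all $j\ge j_0$. Then $U_j\le r$ for these $j$, and $\cH^r(Y_{j_0,j})$ is a quotient of $\cH^r(F_{j_0})$. Its rank is therefore bounded. By Lemma \ref{built} there is $j_1\ge j_0$ with $U_a\le r-1$ for all $a\ge j_1$.

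By \eqref{inj} we have $\Hom^*(F_{j_1},E_a)\ge1-r$ for all $a\ge j_1$. By \eqref{sv} the bound improves to $2-r$ for all but finitely many $a$. For these finitely many $a$ and for $b\gg0$, Proposition \ref{stop} gives $B_{a,b}\ge1$. Since $I_{j_1,b}$ is built from the $B_{a,b}\otimes E_a$, we obtain
$$U_b^*=\Hom^*(F_{j_1},I_{j_1,b})\ge2-r\quad\text{for }b\gg0.$$
Say $U_b\le r-2$ for $b\ge j_2$, where $j_2\ge j_1$. By \eqref{chain} the sheaf $\cH^r(F_j)$ is independent of $j\ge j_2$, hence nonzero. This proves (1), and (2) follows from \eqref{inj}.

By \eqref{sv} and \eqref{inj}, $U_b^{r-2}\ne0$ for $b\gg0$. So the rank of the middle term of the exact sequence
$$\cH^{r-2}(F_{j_2})\to\cH^{r-2}(Y_{j_2,j})\to\cH^{r-1}(F_j)$$
tends to infinity with $j$. This gives (3).
\end{proof}

The line bundles $E'_a=E_{-a}^{-1}$ also form a helix. Dualizing \eqref{chain} shows that the objects $F'_j=F_{1-j}^\vee$ form a chain of the same kind for this helix, with $U'_{-a}=U_a^*[1]$. Put
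$$r'=\limsup_{i\to-\infty}\tp(F_i^\vee).$$
By Lemma \ref{stable} we have $r'<+\infty$, and if $r'>-\infty$ then
\begin{equation}\label{dual}
\tp(F_i^\vee)=r'\quad\text{and}\quad U_i\ge1-r'\quad\text{for all }i\ll0.
\end{equation}

\begin{lem}\label{nonvan}
If $r+r'\ge0$, there is $k\le2$ such that $\Hom^k(F,T^mF)\ne0$ for all $m\gg0$.
\end{lem}
\begin{proof}
Fix $j\gg0$ and $i\ll0$, and let $t=\tp(F_j\otimes F_i^\vee)$. This is the maximum over $x\in S$ of the sum of the top degrees of $F_j|_x$ and $F_i^\vee|_x$. Lemma \ref{stable}(3)\ and \eqref{dual} give $t\ge r+r'-1$.

We claim that also $t\ge0$. Only the case $r'=-r$ needs proof. In that case $F_i|_x\ge r$ for all $x$, so we have exact sequences
$$0\to H^{r-1}(Y_{i,j}|_x)\to H^r(F_j|_x)\to H^r(F_i|_x).$$
Each of the last two terms is nonzero at some point, and we need a point where both are. This is clear if the middle term never vanishes. Otherwise the first term vanishes somewhere, hence everywhere by Lemma \ref{built}. Then the middle term injects into the last one, and the claim follows.

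Let $m\gg0$. By \eqref{serre}, $\Hom^*(F,T^mF)=\Hom^*(F_j,F_{j-mn}\otimes\omega^{-m})$. The cone $Y$ of
$$F_i\otimes\omega^{-m}\to F_{j-mn}\otimes\omega^{-m}$$
is built from the $U_a\otimes E_{a+mn}$ with $j-mn\le a<i$. By Lemma \ref{stable}(2) and \eqref{dual},
$$\Hom^*(F_j,Y)\ge(2-r)+(1-r')\ge2-t.$$
Hence $\Hom^{2-t}(F_j,F_i\otimes\omega^{-m})$ injects into $\Hom^{2-t}(F,T^mF)$. It is nonzero by \eqref{sv}, applied to $F_j\otimes F_i^\vee$.
\end{proof}

\begin{lem}\label{gap}
Suppose that $F_j\le-1$ for all $j\gg0$ and $F_i\ge0$ for all $i\ll0$. Then $F$ is a finite direct sum of objects $Z_b$.
\end{lem}
\begin{proof}
Put $M_a=\tau^{\ge0}F_a$. For $k\ge0$ and $j\gg0$ we have $\cH^k(F_{a+1})=\cH^k(Y_{a+1,j})$. So Lemma \ref{built} and \eqref{homfree} give
\begin{equation}\label{nohom}
\Hom(E_a,\cH^k(F_{a+1}))=0\quad\text{for }k\ge0.
\end{equation}
It follows that $\cH^k(F_{a+1})\to\cH^k(F_a)$ is injective with cokernel $U_a^k\otimes E_a$ for $k\ge0$. Thus the cone $N_a$ of $M_{a+1}\to M_a$ lies in $\langle E_a\rangle$, and $L_aM_a\cong L_aM_{a+1}$.

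Since $\Hom^*(E_a,F_a)=0$, we have
$$\Hom^k(E_a,M_a)\cong\Hom^{k+1}(E_a,\tau^{\le-1}F_a).$$
The left side vanishes for $k<0$. The right side vanishes for $k>0$, because $S$ is a surface. So there is a triangle
$$V_a\otimes E_a\to M_a\to L_aM_{a+1},\qquad V_a=\Hom^0(E_a,M_a).$$
By \eqref{nohom} the map $V_a\to\Hom(E_a,N_a)$ is injective. Hence $V_a\otimes E_a\to M_a\to N_a$ is a split monomorphism, and the triangle splits.

We have $M_a=0$ for $a\gg0$, so descending induction gives $M_a\cong\bigoplus_{b\ge a}V_b\otimes I_{a,b}$. For $a\ll0$ we have $M_a=F_a$ and $V_a=0$. Therefore $F\cong\bigoplus_bV_b\otimes Z_b$.
\end{proof}

\begin{thm}\label{recog}
For $F\in\A$ the following are equivalent. \\
(1) For all $m\gg0$ and all $k\le2$ we have $\Hom^k(F,T^mF)=0$. \\
(2) $F$ is a shift of a finite direct sum of objects $Z_b$.
\end{thm}
\begin{proof}
Lemma \ref{Z}(2) shows that (2) implies (1). Assume (1) and $F\ne0$. Then $r+r'<0$ by Lemma \ref{nonvan}, where the value $-\infty$ is allowed. After a shift we may assume $r\le-1$ and $r'\le0$. Since $F_i^\vee\le0$ implies $F_i\ge0$, Lemma \ref{gap} applies.
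\end{proof}

\section{Equivalences of orthogonal complements}

In this section we prove Theorem \ref{main}. We give $\A$ the DG enhancement induced from that of $D^b(S)$. A \emph{DG equivalence} is an exact equivalence induced by a chain of quasi-equivalences of enhancements. We consider such equivalences up to isomorphism of functors. Primes now refer to a second pair $(S',\EE')$.

\subsection{Gluing}

The following is a form of the gluing construction for DG categories \cite{KL}. By Lemma \ref{trunc}, the category to be glued to $\A$ can be read off from $Z$.

\begin{lem}\label{extend}
A DG equivalence $\Phi:\A\to\A'$ with $\Phi(Z)\cong Z'$ extends to an exact equivalence $D^b(S)\to D^b(S')$ taking $I$ to $I'$.
\end{lem}
\begin{proof}
In this proof $\Hom$ denotes complexes of morphisms. Let $\mathcal C$ be a full subcategory of a DG category $\mathcal D$, and let $Y\in\mathcal D$. Define $\G(\mathcal C,Y)$ by adjoining to $\mathcal C$ an object $*$ with
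$$\Hom(F,*)=\Hom(F,Y),\qquad\Hom(*,F)=0,\qquad\End(*)=\tau^{\le0}\End(Y).$$

Let $e:X\to Y$ be closed of degree $0$, with $X\in\mathcal C$. Assume that $e_*:\Hom(F,X)\to\Hom(F,Y)$ is a quasi-isomorphism for all $F\in\mathcal C$, and that $e^*:\End(Y)\to\Hom(X,Y)$ is bijective on cohomology in degrees $\le0$. We claim that $\G(\mathcal C,X)$ and $\G(\mathcal C,Y)$ are quasi-equivalent, compatibly with the inclusions of $\mathcal C$.

Consider the DG category of morphisms of $\mathcal D$ \cite[2.9]{Dr}. In it, the complex of maps from $X_0\to X_1$ to $Y_0\to Y_1$ is the homotopy fibre product of $\Hom(X_0,Y_0)$ and $\Hom(X_1,Y_1)$ over $\Hom(X_0,Y_1)$. Let $\widetilde{\mathcal C}$ be the full subcategory on the identity morphisms of objects of $\mathcal C$. The source and target functors give
$$\G(\mathcal C,X)\longleftarrow\G(\widetilde{\mathcal C},e)\longrightarrow\G(\mathcal C,Y),$$
and both are quasi-equivalences by our assumptions. Both restrict to the identity on the diagonal copy of $\mathcal C$ in $\widetilde{\mathcal C}$. This proves the claim.

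Applied to homotopy equivalences, the claim shows that $\G(\A,Z)$ depends only on the isomorphism class of $Z$. So $\Phi$ extends to a quasi-equivalence between $\G(\A,Z)$ and $\G(\A',Z')$. By Lemma \ref{trunc} the claim also applies to $\epsilon$, and identifies $\G(\A,Z)$ with $\G(\A,I)$. By the same lemma and semiorthogonality, $\G(\A,I)$ is quasi-equivalent to the full subcategory on $\A$ and $I$. These objects generate $D^b(S)$ up to direct summands. Passing to perfect complexes gives the required extension.
\end{proof}

\begin{prop}\label{standard}
Theorem \ref{main}(2) holds.
\end{prop}
\begin{proof}
We first record the effect of the two operations. A rotation shifts the numbering of the $Z_b$. Suppose that $E_1$ and $E_2$ are orthogonal in both directions. Transposing them exchanges $I_{1,1}=E_1$ with $I_{1,2}=E_2$ and preserves $I_{1,b}$ for $3\le b\le n$. So it exchanges $Z_{1+ln}$ with $Z_{2+ln}$ for all $l$, and fixes the other $Z_b$.

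Let $\Phi:\A\to\A'$ be a DG equivalence. It commutes with Serre functors. Apply Theorem \ref{recog} to $\Phi(Z)$ and $\Phi^{-1}(Z')$. By the Krull--Schmidt theorem we get an integer $s$ and a bijection $\sigma:\ZZ\to\ZZ$ with
\begin{equation}\label{sigma}
\Phi(Z_b)\cong Z'_{\sigma(b)}[s],\qquad\sigma(b+n)=\sigma(b)+n'.
\end{equation}
Since $\sigma$ is bijective, $n=n'$. After a shift we may assume $s=0$.

Suppose that $\sigma$ is not increasing. Then $n\ge2$, and after rotating $\EE$ we may assume $\sigma(1)>\sigma(2)$. Lemma \ref{Z}(2) for $\EE'$ gives $\Hom^k(Z_2,Z_1)=0$ for $k\le0$. By Lemma \ref{trunc} this means $B_{1,2}=0$, that is, $\Hom^*(E_1,E_2)=0$. So we can transpose $E_1$ and $E_2$. This lowers by one the finite number of inversions of $\sigma$ counted modulo translation by $n$. After finitely many steps $\sigma$ is a translation, and after further rotations it is the identity.

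Now Lemma \ref{extend} extends $\Phi$ to an equivalence $D^b(S)\to D^b(S')$. Since $\omega$ is ample, every such equivalence has the form $f_*(-\otimes L)[k]$ with $f$ an isomorphism \cite[Theorems 2.5 and 3.1]{BO}. Ours takes $I$ to $I'$, so $k=0$ and $\B$ goes to $\B'$. By Lemma \ref{built} the only line bundles in $\B'$ are $E'_1,\dots,E'_n$. So $f_*(\EE\otimes L)$ and $\EE'$ are two exceptional orderings of the same set. Any pair which they order differently is orthogonal in both directions, so they differ by transpositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Formula \eqref{sigma} defines a homomorphism $\Phi\mapsto(s,\sigma)$. It sends the shift to $(1,\mathrm{id})$ and $T$ to $(0,\,b\mapsto b+n)$. By the last paragraph of the preceding proof, an element of its kernel is the restriction of a functor $f_*(-\otimes L)$ which permutes $E_1,\dots,E_n$. There are finitely many of these, since $\mathrm{Aut}(S)$ is finite.

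If $a<b$ and $\sigma(a)>\sigma(b)$, then $E_a$ and $E_b$ are exchanged at some stage of the preceding proof, so $\Hom^*(E_a,E_b)=0$. By \eqref{sv} this bounds $b-a$ independently of $\Phi$. Hence the differences $\sigma(a)-\sigma(b)$, $1\le a,b\le n$, are bounded. So only finitely many $\sigma$ occur modulo translation by multiples of $n$.
\end{proof}

\subsection{Uniqueness of the enhancement}

To treat arbitrary exact equivalences we use a theorem of Lunts and Orlov \cite[Theorem 2]{LO}. Let $\mathcal R$ be a small linear category, and let $\mathcal V\subset D(\mathcal R)$ be a localizing subcategory generated by compact objects of $D(\mathcal R)$. Suppose that the images of the representable modules in $D(\mathcal R)/\mathcal V$ have no morphisms of negative degree between them. Then any two DG enhancements of the category of compact objects $(D(\mathcal R)/\mathcal V)^c$ are quasi-equivalent.

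\begin{lem}\label{enh}
Any two DG enhancements of $\A$ are quasi-equivalent.
\end{lem}
\begin{proof}
Choose $k_0$ with $\Hom(E_a,\omega^{-k})=0$ for $1\le a\le n$ and $k\ge k_0$. Let $\mathcal R$ be the category of the line bundles $\omega^{-k}$, $k\ge k_0$. Then $\mathcal K=D(\mathcal R)^c$ is the homotopy category of bounded complexes of finite sums of these bundles.

For $l\gg0$, three general sections of $\omega^l$ give a Koszul resolution
$$\omega^{-3l}\to(\omega^{-2l})^{\oplus3}\to(\omega^{-l})^{\oplus3}$$
of $\cO$. Tensoring with $Q\in\mathcal K$ gives a quasi-isomorphism $Q_l\to Q$ in $\mathcal K$. For fixed $Q'\in\mathcal K$ and $l\gg0$, Serre vanishing gives $\Hom_{\mathcal K}(Q_l,Q')=\Hom_{D^b(S)}(Q_l,Q')$. So the quotient of $\mathcal K$ by the exact complexes embeds fully faithfully in $D^b(S)$.

Every object $Y$ of $D^b(S)$ is a direct summand of an object of the image \cite[Theorem 4]{Or}, and hence $Y\oplus Y[1]$ lies in the image. In particular a morphism to $Y\in\B$ factors through an object of $\B$ lying in the image. Let $\mathcal N\subset\mathcal K$ be the preimage of $\B$. It follows that $\mathcal K/\mathcal N\to D^b(S)/\B\simeq\A$ is fully faithful, and that $\A$ is the idempotent completion of $\mathcal K/\mathcal N$. By Neeman's localization theorem \cite[Theorem 2.1]{Ne}, $\A\simeq(D(\mathcal R)/\mathcal V)^c$, where $\mathcal V$ is generated by $\mathcal N$.

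The image of $\omega^{-k}$ in $\A$ is $P_k=L_1\cdots L_n\omega^{-k}$. The choice of $k_0$ and \eqref{homfree} give $P_k\ge0$, by the same induction as for $I_{a,b}$. Hence $\Hom^i(P_{k'},P_k)=\Hom^i(\omega^{-k'},P_k)=0$ for $i<0$, and the theorem of Lunts and Orlov applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The condition is clearly sufficient. If $\A$ and $\A'$ are equivalent, Lemma \ref{enh} provides a DG equivalence between them, and Proposition \ref{standard} applies.
\end{proof}

\section{Invariant line bundles}

From now on $S=(C\times D)/G$ is as in Theorem \ref{second}. We use the description of these surfaces by Bauer and Catanese \cite{BC}, in the notation of \cite{Le2}. Both curves have quotient $\PP^1$.

For $G=(\ZZ/2)^3$ the curve $C$ has genus $3$, and the stabilizers over its five branch points are generated by $e_1,e_2,e_3,e_1,e_2+e_3$. The curve $D$ has genus $5$, and its six stabilizer elements are $x,y,z,x,y,z$, where
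$$x=e_1+e_2,\qquad y=e_1+e_3,\qquad z=e_1+e_2+e_3.$$
For $G=(\ZZ/2)^4$ both curves have genus $5$. Each has five stabilizer elements, which generate $G$ and have sum zero.

As in \cite{Le2} and \cite{LS}, we work with invariant line bundles which need not be linearizable. Let $\Gamma$ be one of the curves. To $L\in\Pic(\Gamma)^G$ is attached the alternating form $\alpha(L)$ on $G$ given by commutators of lifts to $L$. The homomorphism $\alpha$ is surjective \cite[Proposition 2.2]{Do}. Its kernel consists of the linearizable classes, which are the classes of invariant divisors. Let $P_i$ be the reduced ramified fibres, with stabilizer elements $g_i$. The class $2P_i$ is that of a general fibre. A divisor $\sum a_iP_i$ of degree $0$ is principal exactly when some character takes the values $(-1)^{a_i}$ on the $g_i$.

Let $R$ be the radical of $\alpha(L)$. The irreducible projective representations belonging to $\alpha(L)$ have dimension $[G:R]^{1/2}$, and each is determined by the character through which $R$ acts. In particular $h^0(L)$ is even when $\alpha(L)\ne0$. A lift of $h\in R$ commutes with all other lifts, so it acts by the same scalar on the fibres of $L$ along any $G$-orbit of its fixed points.

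Since the two fibres span $\Num(S)\otimes\mathbb Q$, a line bundle $\cL$ on $S$ pulls back to a box product $L\boxtimes M$. We call $L$ and $M$ the \emph{factors} of $\cL$. They are invariant with $\alpha(L)=\alpha(M)$, and the class of $\cL$ is
$$\Big(\frac{\deg L}{g_C-1},\ \frac{\deg M}{g_D-1}\Big).$$
Conversely, each such pair comes from $|G|$ line bundles on $S$, one for each linearization of $L\boxtimes M$. By the K\"unneth formula and the description of the projective representations,
\begin{equation}\label{crit}
\cL\text{ is acyclic}\iff\big(H^*(L)\otimes H^*(M)\big)^R=0.
\end{equation}

Suppose that $\Gamma$ has genus $5$ and that $g\ne g'$ are stabilizer elements of $\Gamma$. Then $\Gamma/\langle g,g'\rangle\cong\PP^1$. Let $\theta_{g,g'}$ be the pullback of $\cO(1)$, an invariant class of degree $4$. Let $\cL$ have factors $\theta_{g,g'}$ on $\Gamma$ and $N$ on the other curve $\Gamma'$. The element $h=g+g'$ acts naturally on $\theta_{g,g'}$, so $\cL$ determines an action of $h$ on $N$.

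\begin{defi}
Such a line bundle $\cL$ is \emph{sporadic} if $h$ has fixed points on $\Gamma'$ and one of the following holds. \\
(1) $N$ is nontrivial of degree $0$, and $h$ acts by $+1$ on its fibres at the fixed points. \\
(2) $N\otimes\omega_{\Gamma'}^{-1}$ is nontrivial of degree $0$, and $h$ acts by $-1$ on the fibres of $N$ at the fixed points.
\end{defi}

\begin{lem}\label{spor}
In this situation $\cL$ is acyclic if and only if $H^*(N)^h=0$. If $h$ has fixed points on $\Gamma'$, this means that $\cL$ is sporadic.
\end{lem}
\begin{proof}
Each of $g$ and $g'$ has eight fixed points on $\Gamma$, and $h$ has none. So the direct image of $\theta_{g,g'}$ on $\PP^1$ is $\cO(1)\oplus\cO(-1)^{\oplus2}\oplus\cO(-3)$. The summands $\cO(1)$ and $\cO(-3)$ belong to the two characters of $\langle g,g'\rangle$ which are trivial on $h$.

If $G=(\ZZ/2)^4$ there is no invariant divisor of degree $4$, so $R=\langle g,g'\rangle$. If $G=(\ZZ/2)^3$ then $R=G$, and the remaining generator has both eigenvalues on $H^0(\cO(1))$ and on $H^1(\cO(-3))$. In both cases the characters of $R$ in $H^*(\theta_{g,g'})$ are exactly those trivial on $h$. The first assertion now follows from \eqref{crit}.

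If $h$ has fixed points on $\Gamma'$, they form one orbit and the quotient by $h$ is an elliptic curve. Thus $N$ and $\omega_{\Gamma'}$ are pullbacks of line bundles $N_0$ and $\delta$ on that curve. The invariant part of the direct image of $N$ is $N_0$ or $N_0\otimes\delta^{-1}$, according as the sign at the fixed points is $+1$ or $-1$. It is acyclic exactly when it is nontrivial of degree $0$. Since pullback along a ramified double cover is injective on Picard groups, this is the stated condition.
\end{proof}

\section{The case $G=(\ZZ/2)^3$}

Write $P_1,\dots,P_5$ and $Q_1,\dots,Q_6$ for the reduced ramified fibres on $C$ and $D$. All of them have degree $4$. The element $e_1$ is the hyperelliptic involution of $C$; let $H$ be the hyperelliptic class.

\begin{lem}\label{eff3}
Let $\theta$ be an effective invariant class of degree $2$ on $C$ or of degree $4$ on $D$. Then $h^0(\theta)=2$, and one of the following holds. \\
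(1) $\alpha(\theta)=0$, and $\theta$ is one of the classes $Q_1=\theta_{y,z}$, $Q_2=\theta_{x,z}$, $Q_3=\theta_{x,y}$ on $D$. \\
(2) The radical of $\alpha(\theta)$ is a group $\langle k\rangle$ of order $2$, and $|\theta|$ is the pullback of a pencil on the quotient by $k$. \\
In particular the only such class on $C$ is $H$.
\end{lem}
\begin{proof}
If $\alpha(\theta)=0$, an eigensection of $\theta$ has an invariant divisor. This must be one of the $Q_i$, which gives (1). Otherwise $h^0(\theta)$ is even, hence equal to $2$ by Clifford's theorem. The base locus is an invariant divisor of degree less than $4$, so it is empty. Since $k$ acts by a scalar on the irreducible representation $H^0(\theta)$, we get (2).
\end{proof}

All other invariant classes of these degrees are acyclic.

\begin{prop}\label{list3}
A line bundle $\cL$ on $S$ with factors $L$ and $M$ is acyclic exactly in the following cases. \\
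(1) $L$ or $M$ is acyclic. \\
(2) $\cL$ is sporadic. \\
(3) The genus $3$ curve $D/\langle e_1\rangle$ is hyperelliptic, $M$ is the pullback of its hyperelliptic class, and $L$ is $H^{-1}$ or $H^3$. Moreover, when $e_1$ acts naturally on $M$, it acts on the fibres of $L$ at its fixed points by $+1$ or $-1$ respectively.
\end{prop}
\begin{proof}
Cases (1) and (2) are acyclic by \eqref{crit} and Lemma \ref{spor}. In case (3), $e_1$ acts trivially on $H^*(M)$, because the invariant part already has $h^0=h^1=2$. The direct image of $H^w$ on $\PP^1$ is $\cO(w)\oplus\cO(w-4)$, so $H^*(L)^{e_1}=0$. Hence $\cL$ is acyclic.

Conversely, suppose that $\cL$ is acyclic and neither factor is. Since $\chi(\cL)=0$, one factor $\theta$ is as in Lemma \ref{eff3}. In case (1) of that lemma $\cL$ is sporadic by Lemma \ref{spor}, since $x+y$, $x+z$ and $y+z$ have fixed points on $C$.

In case (2), let $k$ act trivially on $H^0(\theta)$. It then acts trivially on $H^1(\theta)$ as well, for otherwise the other factor would be acyclic by \eqref{crit}. By the holomorphic Lefschetz formula, the trace of $k$ on $H^0(\theta)-H^1(\theta)$ is half its number of fixed points. So $k$ acts freely. A curve of genus $2$ has no pencil of degree $1$, so $\theta=M$ comes from the hyperelliptic pencil of $D/\langle k\rangle$. For $k=x+y$ this pencil pulls back to $\theta_{x,y}$, which has $\alpha=0$, and similarly for $x+z$ and $y+z$. Hence $k=x+y+z=e_1$.

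By \eqref{crit}, $H^*(L)^{e_1}=0$. The fixed points of $e_1$ on $C$ form the two orbits $P_1$ and $P_4$. If its signs on $L$ along these orbits were different, its Lefschetz number would be zero. Both summands of the direct image of $L$ on $\PP^1$ would then be $\cO(-1)$, and $L$ would be acyclic. So the signs agree and $L=H^w$. The invariant summand must be $\cO(-1)$, which gives (3).
\end{proof}

\begin{prop}\label{ex3}
There are line bundles $A$ and $B$ on $S$, of classes $(0,1)$ and $(1,0)$, such that $A$ and all $B+kA$, $k\in\ZZ$, are acyclic.
\end{prop}
\begin{proof}
By the criterion for principal divisors, $Q_1+Q_2-Q_3$ is not equivalent to any $Q_i$, and $P_1\not\sim P_2$. So $Q_1+Q_2-Q_3$ and $\kappa=H+P_1-P_2$ are acyclic by Lemma \ref{eff3}. The first of these classes is the one used in \cite{Le2}. Let $A$ have factors $\cO_C$ and $Q_1+Q_2-Q_3$.

The curve $D/\langle x\rangle$ is elliptic, and its four $2$-torsion classes are invariant under $G/\langle x\rangle$. The same criterion shows that only two of them are classes of invariant divisors. Pulling back one of the others gives a class of degree $0$ on $D$ whose form has radical $\langle x\rangle$. The same applies to $y$ and $z$, and the three forms so obtained generate all alternating forms on $G$. So there is an invariant $\eta$ of degree $0$ on $D$ with $\alpha(\eta)=\alpha(\kappa)$. Let $B$ have factors $\kappa$ and $\eta$. Every $B+kA$ has the acyclic factor $\kappa$.
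\end{proof}

\section{The case $G=(\ZZ/2)^4$}

\begin{lem}\label{eff4}
On either curve, the invariant classes have degrees divisible by $4$. There are $32$ in each such degree, and those of degree $0$ are $2$-torsion. The effective ones of degree $4$ are the ten classes $\theta_{g,g'}$.
\end{lem}
\begin{proof}
Every even subset of the five stabilizer elements is the set on which some character equals $-1$. So the five reduced ramified fibres are linearly equivalent, and by the Hurwitz formula they are canonical. Hence $\Pic(\Gamma)^G/\ZZ\omega_\Gamma\cong(\ZZ/2)^6$. Since $\deg\omega_\Gamma=8$ and $\deg\theta_{g,g'}=4$, the first assertions follow.

Let $\theta$ be effective and invariant of degree $4$. Then $\alpha(\theta)\ne0$, and as in Lemma \ref{eff3} we see that $|\theta|$ is a pencil without base points. The image of $G$ in $\mathrm{PGL}_2$ has order at most $4$. So the pencil is the quotient map by a subgroup of order $4$. By the Hurwitz formula this subgroup contains two stabilizer elements.
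\end{proof}

\begin{prop}\label{list4}
A line bundle on $S$ is acyclic if and only if one of its factors is acyclic or it is sporadic.
\end{prop}
\begin{proof}
Let $\cL$ be acyclic with no acyclic factor. By Lemma \ref{eff4} its factors are some $\theta_{g,g'}$ and a class $N$ on the other curve $\Gamma'$. By Lemma \ref{spor} it remains to exclude that $h=g+g'$ acts freely on $\Gamma'$. In that case $H^*(N)^h=0$ gives $\chi(N)=0$, so $\deg N=4$. The radical $\langle g,g'\rangle$ of $\alpha(N)$ contains no stabilizer element of $\Gamma'$. So $N$ is not one of the ten effective classes, and it is acyclic, a contradiction.
\end{proof}

\begin{prop}\label{ex4}
There are line bundles $A$ and $B$ on $S$, of classes $(1,0)$ and $(0,1)$, such that $A$ and all $B+kA$, $k\in\ZZ$, are acyclic.
\end{prop}
\begin{proof}
By Lemma \ref{eff4} we have $\Num(S)\subset\ZZ^2$, and equality holds by unimodularity. On each curve, $\frac14\deg L$ modulo $2$ is a linear function of $\alpha(L)$. Since the class $(1,0)$ occurs, these two functions take the values $1$ and $0$ on at least $16$ of the $64$ alternating forms. Each such form comes from a class $\kappa$ of degree $4$ on $C$ and a class $\eta$ of degree $0$ on $D$. At most ten of these $\kappa$ are effective. Choose an acyclic one, and let $A$ have factors $\kappa$ and $\eta$.

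Among the $32$ invariant classes $\theta$ of degree $4$ on $D$, at most $20$ have $\theta$ or $\theta+\eta$ effective. Choose one of the others. By the surjectivity of $\alpha$ on $C$, it is the second factor of a line bundle $B$. Adding a multiple of $A$ makes the class of $B$ equal to $(0,1)$. Since $2\eta=0$, the second factor of every $B+kA$ is $\theta$ or $\theta+\eta$, hence acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Propositions \ref{ex3} and \ref{ex4} we have $\Num(S)=\ZZ^2$, so the index is an integer. The sequence in (1) is exceptional exactly when the six sums of consecutive $A_i$ are acyclic. So the description follows from Lemma \ref{shape} and Propositions \ref{list3} and \ref{list4}. For each $c$ there are finitely many sequences, because the torsion of $\Pic(S)$ is finite. The choice $A_1=A_3=A$, $A_2=B+cA$ gives one of them.

The Hochschild homology of $S$ has dimension $4$, and $K_0(S)\cong\ZZ^2\oplus\Pic(S)$ by \cite[Lemma 2.7]{GS}. Both invariants are additive in semiorthogonal decompositions; see \cite{Ku1} for the former. So the complement of a sequence of length $4$ has zero Hochschild homology, and its Grothendieck group is the torsion subgroup of $\Pic(S)$. The rest of (2) follows from Theorem \ref{main}(1) and the invariance of the index.
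\end{proof}

\end{document}
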